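\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\title{\bf Direct construction of eigenfunctions for the elliptic\\ Ruijsenaars difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fps}[1]{[\![#1]\!]}

\begin{document}
\maketitle

\begin{abstract}
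We give a short proof of the theorems of Langmann, Noumi and Shiraishi on the existence and convergence of the elliptic Macdonald polynomials and of the asymptotically free eigenfunctions of the elliptic Ruijsenaars operators. Both are obtained as fixed points of a quadratic map, and both converge because of one inequality between weighted sums of coefficients. No kernel function or integral transform is needed, and convergence holds under the same hypotheses as formal existence. A supplementary argument gives a domain of convergence common to all elliptic Macdonald polynomials, as those authors asked.
\par\medskip\noindent
{\sl Keywords\/}: elliptic Ruijsenaars system, elliptic Macdonald polynomials, perturbation series
\par\noindent
{\sl 2020 Mathematics Subject Classification\/}: 81Q80; 33E30, 33D67
\end{abstract}
\tableofcontents

\section{Introduction}

The elliptic Ruijsenaars system \cite{R1987} is a commuting family of $q$-difference operators depending on a nome $p$. At $p=0$ it is diagonalized by the Macdonald polynomials $P_\lambda(x)$ \cite{M1995}. Langmann, Noumi and Shiraishi \cite{LNS} constructed two kinds of joint eigenfunctions as convergent series: symmetric functions $\cP_\lambda(x;p)$ which deform $P_\lambda(x)$ near the torus $|x_1|=\cdots=|x_n|=1$, and asymptotically free functions $f(x;s;p)$ in the region $|x_1|\gg\cdots\gg|x_n|\gg|px_1|$. Here we derive both results from one elementary argument.

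\subsection{Motivation}

In \cite{LNS}, the convergence of $\cP_\lambda(x;p)$ is reached in two stages. The first bounds the coefficients of $f(x;s;p)$ by a coupled system of majorants. The second carries $f(x;s;p)$ to the torus by an integral transform. It uses an elliptic kernel function identity, formal self-adjointness, deformations of $n$-cycles and the Cauchy identity for Macdonald polynomials. This route requires $t^k\notin q^{\bZ}$ for $1\le k<n$, so it excludes the couplings $t=q,q^2,\ldots$, and it gives a domain which depends on $\lambda$. The functions $\cP_\lambda$ have since been applied to $Q$-operators \cite{RR}, where they are treated as formal series, and to superconformal indices \cite{RH}. We know of no other proof of their convergence.

Our main observation is that the second stage is unnecessary. We expand $x^{-\lambda}\cP_\lambda(x;p)$ itself in the variables $px_1/x_n,x_2/x_1,\ldots,x_n/x_{n-1}$. In each $\frS_n$-orbit of monomials $p^kx^\nu$, the dominant one has the least degree in these variables, and that degree is at most $nk$ plus a constant. The first fact lets us solve the recurrence for the dominant coefficients only, and fill in the others by symmetry at the cost of a factor $n!$. The second fact turns convergence in the asymptotic region into convergence near the torus. The first stage also becomes shorter: a single generic operator suffices, and the majorants are replaced by the statement that a map preserves a ball.

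Several ingredients are due to \cite{LNS}: the choice of variables, the separation lemma, the coefficient recurrence, the reduction of the formal problem to one generic operator, and the idea that the denominators of the recurrence grow fast enough to absorb the $q$-shifts. We prove all that we use of them. The iteration is the usual one for a relatively bounded perturbation of a simple eigenvalue \cite{Kato}; see \cite{KT} for perturbation theory of the elliptic Calogero--Moser system. Enlarging a domain of convergence by Weyl group invariance is familiar from the characters of Kac--Moody algebras \cite[Ch.~10]{Kac}.

\subsection{Notations}

\noindent(0) We fix $n\ge2$, $t\in\bC^\ast$ and $q$ with $0<|q|<1$. Complex powers of $q$ refer to a fixed value of $\log q$.

\smallskip\noindent(1) Let $\ep_1,\ldots,\ep_n$ be the standard basis of $\bC^n$ and $\br{\ ,\,}$ the standard bilinear form. We put $\rho=(n-1,\ldots,1,0)$, $\phi=\ep_1-\ep_n$, and $\ep_I=\sum_{i\in I}\ep_i$ for $I\subseteq\{1,\ldots,n\}$. We write $\nu\le\mu$ if $\mu-\nu$ is a combination of the vectors $\ep_i-\ep_{i+1}$ with nonnegative integer coefficients.

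\smallskip\noindent(2) A vector $\nu\in\bZ^n$ is \emph{dominant} if $\nu_1\ge\cdots\ge\nu_n$. In that case every permutation $\mu$ of $\nu$ satisfies $\mu\le\nu$, and $m_\nu(x)$ denotes the sum of $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$ over the distinct permutations. Only finitely many dominant vectors lie below a given vector.

\section{Summary of results}

\subsection{Elliptic Ruijsenaars difference operators}

Let $\theta(y;p)=\prod_{m\ge0}(1-p^my)(1-p^{m+1}/y)$ for $|p|<1$, and let $T^I$ be the operator which replaces $x_i$ by $qx_i$ for all $i\in I$. The elliptic Ruijsenaars operators are
\begin{equation}
\cD^{(r)}=\sum_{|I|=r}\cA_I\,T^I\quad(0\le r\le n),\qquad
\cA_I=t^{\binom{|I|}{2}}\prod_{i\in I,\ j\notin I}\frac{\theta(tx_i/x_j;p)}{\theta(x_i/x_j;p)}.
\end{equation}
The only theorem about them that we assume is that of Ruijsenaars \cite{R1987}, which is also the starting point of \cite{LNS}: \emph{the $\cD^{(r)}$ commute pairwise as difference operators with meromorphic coefficients}. We study the equations
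\begin{equation}\label{eq:joint}
\cD^{(r)}\psi=\vep^{(r)}(p)\,\psi,\qquad \vep^{(r)}(p)\in\bC\fps{p}\qquad(r=1,\ldots,n).
\end{equation}

\subsection{Elliptic deformation of Macdonald polynomials}

For dominant $\lambda$, the Macdonald (Laurent) polynomial $P_\lambda(x)$ is the joint eigenfunction at $p=0$ of the form $m_\lambda+\sum_{\nu<\lambda}c_\nu m_\nu$. A series in $\bC[x^{\pm1}]^{\frS_n}\fps{p}$ with initial value $P_\lambda$ is \emph{normalized} if its coefficient of $x^\lambda$, an element of $\bC\fps{p}$, equals $1$. Put
\begin{equation}
\cU_\tau=\{(x;p)\in(\bC^\ast)^n\times\bC\ :\ |px_i/x_j|<\tau\ \ (1\le i,j\le n)\}.
\end{equation}
This is the domain $|p|<\tau$, $|p|/\tau<|x_j/x_i|<\tau/|p|$ of \cite{LNS}.

\begin{thm}\label{thm:A}
Assume $t^k\notin q^{\bZ_{<0}}$ for $1\le k<n$, and let $\lambda$ be dominant.

\noindent$(1)$ There is a normalized solution $\cP_\lambda(x;p)\in\bC[x^{\pm1}]^{\frS_n}\fps{p}$ of \eqref{eq:joint} with $\cP_\lambda(x;0)=P_\lambda(x)$. Its coefficient of $p^k$ contains only $m_\nu$ with $\nu\le\lambda+k\phi$. Every solution in this ring with the same initial value is $\gamma(p)\cP_\lambda$, where $\gamma\in\bC\fps{p}$ and $\gamma(0)=1$.

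\noindent$(2)$ For some $\tau\in(0,1)$, the series $\cP_\lambda(x;p)$ converges absolutely and locally uniformly on $\cU_\tau$, and its eigenvalues $\vep^{(r)}_\lambda(p)$ converge absolutely for $|p|<\tau$. The equations \eqref{eq:joint} hold analytically on $\cU_{|q|\tau}$.
\end{thm}

This contains \cite[Theorems 2.2 and 2.3]{LNS}, where part (2) is proved under the stronger condition $t^k\notin q^{\bZ}$. The next statement answers a question raised in \cite[Section 7]{LNS}.

\begin{thm}\label{thm:U}
In Theorem~\ref{thm:A}, one can choose $\tau$ depending only on $n$, $q$ and $t$.
\end{thm}

Let $\Gamma(y)=\prod_{a,b\ge0}(1-p^{a+1}q^{b+1}/y)/(1-p^aq^by)$, and let $d\omega$ be the Haar probability measure on the torus $\bT^n$. Define
\begin{equation}
(\varphi,\chi)=\int_{\bT^n}\varphi(x^{-1})\chi(x)w(x)\,d\omega,\qquad
w(x)=\prod_{i\ne j}\frac{\Gamma(tx_i/x_j)}{\Gamma(x_i/x_j)}.
\end{equation}

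\begin{thm}\label{thm:O}
Let $|t|<1$, and take $\tau$ as in Theorem~\ref{thm:U}. Then $(\cP_\lambda,\cP_\mu)=0$ for all dominant $\lambda\ne\mu$ and all $|p|<\tau$.
\end{thm}

This is \cite[Theorem 2.4]{LNS} without the condition $t^k\notin q^{\bZ_{>0}}$, whose removal was anticipated there.

\subsection{Asymptotically free eigenfunctions}

We use the variables
\begin{equation}
z_0=px_1/x_n,\qquad z_i=x_{i+1}/x_i\quad(1\le i<n),\qquad\text{so that}\quad p=z_0z_1\cdots z_{n-1}.
\end{equation}
Given $s\in(\bC^\ast)^n$, choose $\lambda\in\bC^n$ with $s_j=t^{n-j}q^{\lambda_j}$. The modified operators $\cE^{(r)}_s=x^{-\lambda}\cD^{(r)}x^\lambda$ depend on $\lambda$ only through $s$. A series $f\in\bC\fps{z}$ is \emph{normalized} if its constant term with respect to $x$ equals $1$.

\begin{thm}\label{thm:B}
Assume $s_j/s_i\notin q^{\bZ\setminus\{0\}}$ for all $i<j$.

\noindent$(1)$ The operators $\cE_s^{(r)}$ have a normalized joint eigenfunction $f(x;s;p)\in\bC\fps{z}$ with eigenvalues in $\bC\fps{p}$. Every joint eigenfunction in $\bC\fps{z}$ with eigenvalues in $\bC\fps{p}$ and value $1$ at $z=0$ is $\gamma(p)f$, where $\gamma\in\bC\fps{p}$ and $\gamma(0)=1$.

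\noindent$(2)$ For some $\sigma\in(0,1)$, the series $f$ converges absolutely for $|z_0|,\ldots,|z_{n-1}|<\sigma$, and its eigenvalues converge absolutely for $|p|<\sigma^n$. The eigenfunction equations hold analytically for $|z_0|,\ldots,|z_{n-1}|<|q|\sigma$.
\end{thm}

This contains \cite[Theorems 2.6 and 2.7]{LNS}, where part (2) also requires $s_i\ne s_j$.

\subsection{Plan of this paper}

Theorems~\ref{thm:A} and~\ref{thm:B} are proved together, part (1) in Section~\ref{sec:formal} and part (2) in Section~\ref{sec:conv}. Section~\ref{sec:further} proves the supplementary Theorems~\ref{thm:U} and~\ref{thm:O}; nothing before it depends on it.

\section{Existence of formal joint eigenfunctions}\label{sec:formal}

We call the settings of Theorems~\ref{thm:A} and~\ref{thm:B} cases (A) and (B). In case (B) we solve \eqref{eq:joint} for $\psi=x^\lambda f$. The following notation lets us treat both at once:
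\[
\begin{array}{llll}
\text{(A)}&\cS=\bC[x^{\pm1}]^{\frS_n}\fps{p},&\Lambda=\{\text{dominant vectors}\},&b_\nu=m_\nu(x);\\[2pt]
\text{(B)}&\cS=x^\lambda\bC\fps{z},&\Lambda=\lambda+\bZ^n,&b_\nu=x^\nu.
\end{array}
\]
We write $\varphi_{k,\nu}$ for the coefficient of $p^kx^\nu$ in a series $\varphi$, and put $\pi(\varphi)=\sum_k\varphi_{k,\lambda}p^k$. The map $\pi$ is $\bC\fps{p}$-linear, and the normalization reads $\pi(\psi)=1$. An element of $\cS$ is determined by its coefficients with $\nu\in\Lambda$.

\subsection{Separation of eigenvalues}

Set $d_\nu(u)=\prod_{j=1}^n(1-ut^{n-j}q^{\nu_j})$.

\begin{lem}\label{lem:sep}
If $\nu\in\Lambda\setminus\{\lambda\}$, the polynomials $d_\nu$ and $d_\lambda$ are different.
\end{lem}
\begin{proof}
Put $s_j=t^{n-j}q^{\lambda_j}$. If $d_\nu=d_\lambda$, the numbers $s_jq^{\nu_j-\lambda_j}$ are a permutation of the $s_j$. This forces $\nu=\lambda$ when no ratio $s_i/s_j$ lies in $q^{\bZ\setminus\{0\}}$. That covers case (B), and also case (A) with $|t|>1$, where the hypothesis gives $t^k\notin q^{\bZ}$ for $1\le k<n$. In case (A) with $|t|\le1$, the sequences $|t^{n-j}q^{\nu_j}|$ and $|t^{n-j}q^{\lambda_j}|$ are nondecreasing in $j$. They therefore agree term by term, and again $\nu=\lambda$.
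\end{proof}

Avoiding a countable set, we fix $c\in\bC^\ast$ such that
\begin{equation}\label{eq:c}
d_\nu(c)\ne d_\lambda(c)\quad(\nu\in\Lambda\setminus\{\lambda\}),\qquad
d_\nu(c)\ne0\quad(\nu\in\lambda+\bZ^n).
\end{equation}

\subsection{The operators as power series}

The factors of $\cA_I$ are
\begin{equation}\label{eq:factor}
\frac{1-ty}{1-y}\prod_{m\ge1}\frac{(1-tp^my)(1-t^{-1}p^my^{-1})}{(1-p^my)(1-p^my^{-1})},\qquad y=x_i/x_j.
\end{equation}
Here each $p^my^{\pm1}$ is a nonconstant monomial in $z$. So is $y$ if $i>j$. If $i<j$, then $y^{-1}$ is such a monomial, and the first fraction equals $t(1-t^{-1}y^{-1})/(1-y^{-1})$. Counting the powers of $t$, we get
\[
\cA_I=t^{\br{\ep_I,\rho}}+a_I(z),
\]
where $a_I$ is holomorphic in the unit polydisc and $a_I(0)=0$. Hence
\begin{equation}\label{eq:LV}
\begin{gathered}
\cD(u):=\sum_{r=0}^n(-u)^r\cD^{(r)}=L_u+V_u,\\
L_u(p^kx^\nu)=d_\nu(u)\,p^kx^\nu,\qquad V_u=\sum_I(-u)^{|I|}a_I(z)T^I.
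\end{gathered}
\end{equation}

On formal series we let $a_I$ act by its Taylor series. This amounts to expanding in $p$, and then expanding the resulting rational functions of $x$ in $z_1,\ldots,z_{n-1}$. The $\cD^{(r)}$ thereby become commuting $\bC\fps{p}$-linear operators, and they preserve $\cS$. This is clear in case (B). In case (A) we use Macdonald's argument. Let $\Delta=\prod_{i<j}(x_i-x_j)$ and $\varphi\in\cS$. By \eqref{eq:factor}, each coefficient of the $p$-expansion of $\Delta\,\cD^{(r)}\varphi$ is a Laurent polynomial. It is antisymmetric because $\cD^{(r)}$ commutes with permutations, so it is $\Delta$ times a symmetric Laurent polynomial.

In both cases we shall work in the space $\cF=x^\lambda\bC\fps{z}$. Its monomials are the $p^kx^\nu$ with $k\ge0$ and $\nu\le\lambda+k\phi$. The \emph{height} of such a monomial is the total degree of $p^kx^{\nu-\lambda}$ in $z$, namely
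\begin{equation}\label{eq:ht}
\hgt(k,\nu)=nk+\br{\rho,\lambda-\nu}.
\end{equation}

\begin{lem}\label{lem:orbit}
If $\nu\in\Lambda$ and $p^kx^\nu\in\cF$, then $p^kb_\nu$ is a sum of at most $n!$ monomials of $\cF$, each of height at least $\hgt(k,\nu)$.
\end{lem}
\begin{proof}
Each $x^\mu$ in $b_\nu$ has $\mu\le\nu$, so it is $x^\nu$ times a monomial in $z_1,\ldots,z_{n-1}$.
\end{proof}

\subsection{The fixed point equation}

For $g,\varphi\in\cF$ define
\begin{equation}\label{eq:Phi}
\begin{gathered}
Gg=\sum_{k\ge0}\ \sum_{\nu\in\Lambda\setminus\{\lambda\}}\frac{g_{k,\nu}}{d_\nu(c)-d_\lambda(c)}\,p^kb_\nu,\\
N_u(\varphi)=\pi(V_u\varphi)\,\varphi-V_u\varphi,\qquad
\Phi(\varphi)=b_\lambda+GN_c(\varphi).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:orbit}, $G$ maps $\cF$ into $\cF\cap\cS$ and does not lower heights. Also $\pi(Gg)=0$ and $\pi(b_\lambda)=1$.

\begin{prop}\label{prop:fix}
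The map $\Phi$ has a unique fixed point $\psi\in\cF$, which is the coefficientwise limit of the iterates $\Phi^m(0)$. It satisfies $\psi\in\cS$, $\pi(\psi)=1$ and $\cD(c)\psi=\vep\psi$, where $\vep\in\bC\fps{p}$ and $\vep(0)=d_\lambda(c)$.
\end{prop}
\begin{proof}
The operator $V_c$ raises heights, so $\pi(V_c\varphi)$ has no constant term. It follows that if $\varphi$ and $\varphi'$ agree in heights $<h$, then $\Phi(\varphi)$ and $\Phi(\varphi')$ agree in heights $\le h$. This proves the first assertion. The equation $\psi=\Phi(\psi)$ gives $\psi\in\cS$ and $\pi(\psi)=1$.

Put $\vep=d_\lambda(c)+\pi(V_c\psi)$. Then
\[
(\cD(c)-\vep)\psi=(L_c-d_\lambda(c))\psi-N_c(\psi).
\]
On the right, the coefficient of $p^kx^\nu$ vanishes for $\nu\in\Lambda\setminus\{\lambda\}$ because $\psi=\Phi(\psi)$, and for $\nu=\lambda$ because $\pi(\psi)=1$. The left side lies in $\cS$, so it is zero.
\end{proof}

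\begin{lem}\label{lem:uniq}
If $\varphi\in\cS$ and $\cD(c)\varphi=\vep'\varphi$, where $\vep'\in\bC\fps{p}$ and $\vep'(0)=d_\lambda(c)$, then $\varphi=\pi(\varphi)\psi$.
\end{lem}
\begin{proof}
The series $\chi=\varphi-\pi(\varphi)\psi\in\cS$ satisfies $\pi(\chi)=0$ and $(\cD(c)-\vep)(\cD(c)-\vep')\chi=0$. Suppose $\chi\ne0$. Among the pairs with $\chi_{k,\nu}\ne0$, take $k$ least and then $\nu$ maximal. Then $\nu\in\Lambda\setminus\{\lambda\}$. Multiplication by a nonconstant monomial in $z$ either raises the exponent of $p$ or lowers that of $x$. So the coefficient of $p^kx^\nu$ in the last equation reads $(d_\nu(c)-d_\lambda(c))^2\chi_{k,\nu}=0$, contrary to \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of part $(1)$ of Theorems~\ref{thm:A} and~\ref{thm:B}]
By commutativity, Lemma~\ref{lem:uniq} applies to $\varphi=\cD^{(r)}\psi$. Thus $\psi$ solves \eqref{eq:joint} with
\begin{equation}\label{eq:ev}
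\vep^{(r)}(p)=\pi(\cD^{(r)}\psi).
\end{equation}
In case (B) we take $f=x^{-\lambda}\psi$. In case (A), the inclusion $\psi\in\cF$ gives the condition $\nu\le\lambda+k\phi$. In particular $\psi|_{p=0}$ is a joint eigenfunction with leading term $m_\lambda$, so it is $P_\lambda$, and we take $\cP_\lambda=\psi$.

Finally, let $\varphi\in\cS$ be another solution with the prescribed initial value. Comparing coefficients of $p^0x^\lambda$ shows that its $\cD(u)$-eigenvalue at $p=0$ is $d_\lambda(u)$. Lemma~\ref{lem:uniq} then gives $\varphi=\gamma\psi$ with $\gamma=\pi(\varphi)$.
\end{proof}

\section{Convergence of the eigenfunctions}\label{sec:conv}

\subsection{An invariant ball}

Put $W_\nu=\prod_{j=1}^n(1+|q^{\nu_j}|)$. This weight is symmetric in $\nu$, and $W_\nu\ge|q^{\br{\ep_I,\nu}}|$ for every $I$, including $I=\emptyset$.

\begin{lem}\label{lem:den}
There is $\kappa>0$ such that $|d_\nu(c)-d_\lambda(c)|\ge\kappa W_\nu$ for all $\nu\in\Lambda\setminus\{\lambda\}$ with $\sum_j\nu_j=\sum_j\lambda_j$.
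\end{lem}
\begin{proof}
The ratio $|1-ct^{n-j}q^{\nu_j}|/(1+|q^{\nu_j}|)$ is never zero, by \eqref{eq:c}, and it has positive limits as $\nu_j-\lambda_j\to\pm\infty$. Hence $|d_\nu(c)|\ge2\kappa W_\nu$ for some $\kappa>0$. As $\nu$ leaves finite sets with $\sum_j\nu_j$ fixed, we have $\min_j(\nu_j-\lambda_j)\to-\infty$, so $W_\nu\to\infty$. The inequality therefore holds for all but finitely many $\nu$. By \eqref{eq:c}, decreasing $\kappa$ takes care of the rest.
\end{proof}

For $0<\sigma<1$ and $\varphi\in\cF$, set
\begin{equation}
\|\varphi\|=\sum_{k,\nu}|\varphi_{k,\nu}|\,\sigma^{\hgt(k,\nu)},\qquad
\|\varphi\|_W=\sum_{k,\nu}W_\nu|\varphi_{k,\nu}|\,\sigma^{\hgt(k,\nu)}.
\end{equation}
For $a\in\bC\fps{z}$, write $\|a\|=\|x^\lambda a\|$. Directly from the definitions,
\begin{equation}\label{eq:triv}
\|a\varphi\|\le\|a\|\,\|\varphi\|,\qquad\|\pi(\varphi)\|\le\|\varphi\|,\qquad\|T^I\varphi\|\le\|\varphi\|_W.
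\end{equation}

\begin{prop}\label{prop:ball}
There is $\sigma\in(0,1)$ such that $\|T^I\psi\|<\infty$ for all $I\subseteq\{1,\ldots,n\}$.
\end{prop}
\begin{proof}
Let $\beta=\sum_I|c|^{|I|}\|a_I\|$. Since $a_I$ is holomorphic in the unit polydisc and $a_I(0)=0$, the number $\beta$ is finite and tends to $0$ with $\sigma$. By \eqref{eq:triv},
\[
\|V_c\varphi\|\le\beta\|\varphi\|_W,\qquad
\|N_c(\varphi)\|\le\beta\|\varphi\|_W\,(\|\varphi\|_W+1).
\]
Lemma~\ref{lem:orbit} and the symmetry of $W$ give $\|p^kb_\nu\|_W\le n!\,W_\nu\,\sigma^{\hgt(k,\nu)}$. With Lemma~\ref{lem:den}, this gives $\|Gg\|_W\le n!\,\kappa^{-1}\|g\|$. Therefore
\begin{equation}\label{eq:main}
\|\Phi(\varphi)\|_W\le n!\,W_\lambda+n!\,\kappa^{-1}\beta\,\|\varphi\|_W\,(\|\varphi\|_W+1).
\end{equation}
Put $K=n!\,W_\lambda+1$, and take $\sigma$ so small that $n!\,\kappa^{-1}\beta K(K+1)\le1$. Then $\Phi$ preserves the ball $\|\varphi\|_W\le K$. All iterates $\Phi^m(0)$ lie in this ball, and hence so does their coefficientwise limit $\psi$. Thus $\|T^I\psi\|\le K$.
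\end{proof}

By \eqref{eq:ev} and \eqref{eq:triv}, we now have $\|\vep^{(r)}\|\le\sum_{|I|=r}\|\cA_I\|\,\|T^I\psi\|<\infty$. As $p$ has degree $n$ in $z$, the eigenvalues converge absolutely for $|p|\le\sigma^n$ in both cases.

\subsection{Asymptotically free eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:B}$\,(2)$]
The bound $\|\psi\|<\infty$ says that $f=x^{-\lambda}\psi$ converges absolutely when all $|z_i|\le\sigma$. Each $T^I$ multiplies $z_i$ by $1$ or $q^{\pm1}$. So the formal eigenfunction equations are identities of convergent series when all $|z_i|<|q|\sigma$.
\end{proof}

\subsection{Elliptic deformation of Macdonald polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:A}$\,(2)$]
Take $\tau=\sigma^n$ and $h_\lambda=\frac12\sum_{i<j}(\lambda_i-\lambda_j)$. We have
$2\br{\rho,\nu}=(n-1)\sum_j\nu_j+\sum_{i<j}(\nu_i-\nu_j)$. So for $p^kx^\nu\in\cF$ with $\nu$ dominant, \eqref{eq:ht} becomes
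\[
\hgt(k,\nu)=nk+h_\lambda-\tfrac12\sum_{i<j}(\nu_i-\nu_j)\le nk+h_\lambda.
\]
Since $\psi=\cP_\lambda$ is symmetric, it follows that
\begin{equation}\label{eq:torus}
\sum_{k,\nu}|\psi_{k,\nu}|\,\tau^k\le n!\sum_k\sum_{\nu\in\Lambda}|\psi_{k,\nu}|\,\sigma^{nk}\le n!\,\sigma^{-h_\lambda}\|\psi\|<\infty.
\end{equation}
Next, every monomial $p^kx^\nu$ occurring in $\psi$ satisfies
\begin{equation}\label{eq:mono}
|p^kx^\nu|\le\tau^k\,m_\lambda(|x_1|,\ldots,|x_n|)\qquad\text{on }\cU_\tau.
\end{equation}
Indeed, by symmetry we may assume $|x_1|\ge\cdots\ge|x_n|$. Then $|z_0|<\tau$ and $|z_1|,\ldots,|z_{n-1}|\le1$, while $p^kx^\nu$ is $x^\lambda z_0^k$ times a monomial in $z_1,\ldots,z_{n-1}$.

By \eqref{eq:torus} and \eqref{eq:mono}, the series converges absolutely and locally uniformly on $\cU_\tau$. Finally, fix $x$ with distinct coordinates. Both sides of \eqref{eq:joint} are holomorphic in $p$ on the disc where $(x;p)\in\cU_{|q|\tau}$, and they have the same Taylor series. Hence they are equal.
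\end{proof}

\section{Further properties of the symmetric eigenfunctions}\label{sec:further}

In this section we are in case (A).

\subsection{A common domain of convergence}

To prove Theorem~\ref{thm:U}, it suffices to obtain Proposition~\ref{prop:ball} with $\sigma$ independent of $\lambda$. For this we let the parameter $u$ vary with the monomial, a device used in \cite[Section 5.1]{LNS} with a different choice of $u$.

The zeros of all $d_\nu$ $(\nu\in\bZ^n)$ lie in $Z=\bigcup_{j=0}^{n-1}t^{-j}q^{\bZ}$. The ratios of elements of $Z$ form a discrete subset of $\bC^\ast$. So there is $\delta\in(0,1)$ such that, for each $\zeta\in Z$, the disc $|u-\zeta|\le\delta|\zeta|$ contains no other point of $Z$. Let $\Omega$ be the union of the boundary circles of these discs. Then $q\Omega=\Omega$, the set $\Omega$ avoids $Z$, and $\Omega\cup\{0,\infty\}$ is compact in the Riemann sphere. On this compact set, the functions $|1-t^jv|/(1+|v|)$ with $0\le j<n$ are continuous and positive. Hence there is $C=C(n,q,t)$ with
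\begin{equation}\label{eq:dM}
C^{-1}M_\nu(u)\le|d_\nu(u)|\le CM_\nu(u)\quad(u\in\Omega,\ \nu\in\bZ^n),\qquad
M_\nu(u)=\prod_{j=1}^n(1+|uq^{\nu_j}|).
\end{equation}
We now redefine the weight as
\[
W_\nu=\sup_{u\in\Omega}M_\nu(u)/M_\lambda(u).
\]
It is finite and symmetric in $\nu$, and $W_\lambda=1$. Letting $u\to0$ shows that $W_\nu\ge1$.

\begin{lem}\label{lem:unif}
Put $\kappa=1/(4C^3)$. For each dominant $\nu\ne\lambda$, there is $u_\nu\in\Omega$ such that
$|d_\nu(u_\nu)-d_\lambda(u_\nu)|\ge\kappa\,W_\nu M_\lambda(u_\nu)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sep}, $d_\nu$ and $d_\lambda$ are different polynomials of degree $n$ with constant term $1$. Thus $R=d_\nu/d_\lambda$ has a zero $\zeta\in Z$, and it has no pole in the disc around $\zeta$. The maximum principle gives $S:=\sup_\Omega|R-1|\ge|R(\zeta)-1|=1$. By \eqref{eq:dM}, $S$ is finite and $W_\nu\le C^2(S+1)\le2C^2S$. Choose $u_\nu$ with $|R(u_\nu)-1|\ge S/2$, and multiply by $|d_\lambda(u_\nu)|\ge C^{-1}M_\lambda(u_\nu)$.
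\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Since $\psi$ is a normalized joint eigenfunction, $(L_u-d_\lambda(u))\psi=N_u(\psi)$ for every $u$. Hence $\psi$ is also a fixed point of
\[
\widetilde\Phi(\varphi)=m_\lambda+\sum_{k\ge0}\ \sum_{\nu\in\Lambda\setminus\{\lambda\}}
\frac{N_{u_\nu}(\varphi)_{k,\nu}}{d_\nu(u_\nu)-d_\lambda(u_\nu)}\,p^km_\nu.
\]
The height argument of Proposition~\ref{prop:fix} shows that $\widetilde\Phi^m(0)\to\psi$ coefficientwise.

Let a hat indicate that all coefficients of a series are replaced by their absolute values, and put
\[
g=\Big(\sum_I\hat a_I\Big)\sum_{k,\nu}W_\nu|\varphi_{k,\nu}|\,p^kx^\nu,\qquad\beta=\sum_I\|a_I\|,
\]
so that $\|g\|\le\beta\|\varphi\|_W$. For all $u\in\Omega$ we have
\begin{equation}\label{eq:shift}
|u|^{|I|}\,|q^{\br{\ep_I,\nu}}|\le M_\nu(u)\le W_\nu M_\lambda(u).
\end{equation}
Therefore $N_u(\varphi)/M_\lambda(u)$ is majorized coefficientwise by the series $\pi(g)\hat\varphi+g$, which does not depend on $u$. With Lemmas~\ref{lem:orbit} and~\ref{lem:unif}, this gives \eqref{eq:main} for $\widetilde\Phi$, with the present $W$, $\kappa$ and $\beta$.

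Now $W_\lambda=1$, and neither $\kappa$ nor $\beta$ involves $\lambda$. So a single $\sigma=\sigma(n,q,t)$ gives $\|\psi\|_W\le n!+1$ for all $\lambda$. By \eqref{eq:shift} with any fixed $u\in\Omega$, this implies $\|T^I\psi\|<\infty$ for all $I$.
\end{proof}

\subsection{Orthogonality relation}

As in \cite[Section 5.3]{LNS}, orthogonality comes from a shift of the torus.

\begin{proof}[Proof of Theorem~\ref{thm:O}]
First let $|p|<|q|\tau$. The function $v(y)=\Gamma(ty)/\Gamma(y)$ is holomorphic for $|pq|<|y|<1/|t|$, and it satisfies $v(qy)=v(y)\theta(ty;p)/\theta(y;p)$. Hence
\[
\cA_Iw=t^{\binom{|I|}{2}}\prod_{i\in I,\ j\notin I}v(qx_i/x_j)\,v(x_j/x_i)
\prod_{\substack{i\ne j\\ i,j\in I\ \text{or}\ i,j\notin I}}v(x_i/x_j).
\]
This is invariant under $x\mapsto q^{-\ep_I}x^{-1}$. Making that substitution and moving the torus back to $\bT^n$, we get
\[
\int_{\bT^n}\cP_\lambda(x^{-1})\,\cP_\mu(q^{\ep_I}x)\,\cA_Iw\,d\omega
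=\int_{\bT^n}\cP_\mu(x^{-1})\,\cP_\lambda(q^{\ep_I}x)\,\cA_Iw\,d\omega.
\]
The move passes through the tori $|x_i|=a$ $(i\in I)$, $|x_j|=1$ $(j\notin I)$, with $1\le a\le1/|q|$. It meets no singularity: the arguments of $v$ have modulus in $[|q|,1]$, and those of $\cP_\lambda$ and $\cP_\mu$ stay in $\cU_\tau$.

The case $I=\emptyset$ gives $(\cP_\lambda,\cP_\mu)=(\cP_\mu,\cP_\lambda)$. Summing over $|I|=r$ then gives
\[
\big(\vep^{(r)}_\mu(p)-\vep^{(r)}_\lambda(p)\big)(\cP_\lambda,\cP_\mu)=0.
\]
By Lemma~\ref{lem:sep}, the first factor is nonzero at $p=0$ for some $r$. The second is holomorphic for $|p|<\tau$, so it vanishes on that whole disc.
\end{proof}

\section{Concluding remarks}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use four properties of the operators. They commute, they preserve the space $\cS$, their coefficients are holomorphic at $z=0$, and their constant part $L_c$ satisfies Lemma~\ref{lem:den}. The two kinds of eigenfunctions differ only in whether the map $G$ produces monomials or orbit sums.

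The method is local in $p$. It does not address the global meromorphic continuation of $\cP_\lambda$, the evaluation of its norm, or its conjectured symmetry in $p$ and $q$, all of which are proposed as problems in \cite{LNS}.

\end{document}
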